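\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathcal C}

\begin{document}

\title[A short proof of BCP on the Heisenberg groups]{A short proof of the Besicovitch Covering Property on the Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{28C15, 49Q15, 43A80}
\keywords{Besicovitch covering theorem, Heisenberg groups, Hebisch--Sikora distances}

\begin{abstract}
Le Donne and Rigot proved that a homogeneous distance on a Heisenberg group has the Besicovitch Covering Property when its unit ball is a Euclidean ball. We give a short self-contained proof. A single expansion of a Euclidean norm shows that the group is a finite union of dilation-invariant sets that behave like narrow Euclidean cones. Among the balls of the usual greedy selection that contain the origin, at most two are centered in each of these sets. The argument is the same in every dimension, and in every Carnot group of step 2.
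\end{abstract}

\maketitle

\section{Introduction} \label{section:introduction}

Besicovitch's covering theorem \cite{B} is the tool that allows one to differentiate arbitrary Radon measures in Euclidean spaces. Whether it holds in another metric space depends on the precise shape of the balls. In the Heisenberg groups $\HH^n$ it fails for the Cygan--Kor\'anyi distance (\cite{KR}, \cite{SW}) and for the Carnot--Carath\'eodory distance (\cite{R}). Le Donne and Rigot discovered in \cite{LR1} that it does hold for the distances of Hebisch and Sikora \cite{HS}, whose unit ball is a Euclidean ball. The purpose of this paper is to give a simpler proof of their result, stated below as Theorem~\ref{thm:main}.

We know of three earlier arguments. The one in \cite{LR1} combines a lemma for centers near the horizontal plane, a lemma for centers near the vertical axis, and a comparison lemma that is iterated to pass from one region to the other. In \cite{LR2}, the same authors adapt their method to the free-nilpotent groups of step 2, on the way to a classification of the graded groups on which the covering theorem can hold. Golo and Rigot \cite{GR} treat a much larger class of distances on $\HH^1$, by means of an abstract criterion and of estimates on the function whose graph bounds the unit ball. All three establish the weak covering property recalled in Subsection~\ref{subsection:bcp}. A further argument, based on doubling, is then needed to get the covering theorem. For related results on parabolic distances in the commutative setting, see \cite{I} and \cite{D}.

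The proof given here rests on one estimate, valid on the whole unit sphere, so that no region has to be treated separately. This estimate also leaves enough room to bound the overlap of the selected balls directly. Neither the weak covering property nor a count of the balls of comparable size is needed.

Several ingredients come from earlier work. The quantity expanded in \eqref{e:identity} is the one called $A_p$ in \cite[Section~4]{LR1}, and the centers are already sorted by horizontal direction in \cite[Section~3]{LR1}. The closest precedent is the proof in \cite{LR2}. As we recall it, that proof also sorts the centers into dilation-invariant regions in which small angles control the commutator term, with a separate estimate for each of three zones bounded by paraboloids. The greedy selection and the use of cones belong to the classical Euclidean proofs, see \cite{B}, \cite{FL} and \cite[Chapter~2]{M}. Our contribution is the uniform estimate \eqref{e:estimate} and the shortcut that it allows.

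\subsection{Besicovitch Covering Property} \label{subsection:bcp}
Throughout, $B(p,r):=\{q;\; d(p,q)\leq r\}$ denotes the closed ball with center $p$ and radius $r\in(0,+\infty)$.

\begin{definition} \label{def:bcp}
A metric space $(M,d)$ has the \emph{Besicovitch Covering Property} (BCP) if there is an integer $K$ for which the following is true. Whenever $A\subset M$ is bounded and $\mathcal B$ is a family of balls that includes a ball centered at each point of $A$, some subfamily $\mathcal F\subset\mathcal B$ covers $A$ while no point of $M$ lies in more than $K$ balls of $\mathcal F$.
\end{definition}

The weak version of this property only asks for a bound on the number of balls that can share a point when none of them contains the center of another. We shall not use it.

\subsection{The Heisenberg group} \label{subsection:heisenberg}
We write $\HH^n=\R^{2n}\times\R$, with product and dilations
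\begin{equation} \label{e:law}
(v,z)\cdot(w,t):=(v+w,\,z+t+\omega(v,w)),\qquad \delta_r(v,z):=(rv,r^2z),
\end{equation}
where $\omega((x,y),(x',y')):=\frac12\langle x,y'\rangle-\frac12\langle y,x'\rangle$ for $x,y,x',y'\in\R^n$. The Euclidean scalar product and norm are denoted by $\langle\cdot,\cdot\rangle$ and $|\cdot|$ in every dimension. For $\alpha>0$, let
\begin{equation} \label{e:dist}
d_\alpha(p,q):=\inf\{r>0;\; |\delta_{1/r}(p^{-1}\cdot q)|\leq\alpha\}.
\end{equation}
This function is invariant under left translations, and $\delta_r$ multiplies it by $r$. It is symmetric because $p^{-1}=-p$. The triangle inequality holds for small $\alpha$ by \cite{HS}, and in fact for all $\alpha\leq 2$, see \cite{LR1}. Whenever it holds, $d_\alpha$ is what is called a homogeneous distance.

\begin{theorem}[{Le Donne and Rigot, \cite[Theorem~1.14]{LR1}}] \label{thm:main}
The space $(\HH^n,d_\alpha)$ has BCP for every $n\geq1$ and every $\alpha>0$ for which $d_\alpha$ is a distance.
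\end{theorem}

Section~\ref{section:preliminaries} contains the statement of the only lemma we need. We deduce Theorem~\ref{thm:main} from it in Section~\ref{section:proofmain} and prove it in Section~\ref{section:prooflemma}. In Section~\ref{section:step2} we observe that the proof applies to all groups of step 2.

\section{Preliminary results} \label{section:preliminaries}

Fix $n$ and $\alpha$, and write $d:=d_\alpha$ and $\|p\|:=d(0,p)$. For $(v,z)\neq0$, the number $\|(v,z)\|$ is the positive solution $r$ of $|v|^2/r^2+|z|^2/r^4=\alpha^2$, so that
\[
2\alpha^2\,\|(v,z)\|^2=|v|^2+\sqrt{|v|^4+4\alpha^2|z|^2}.
\]
Hence $d$ is continuous and its balls are compact in the Euclidean topology. Moreover, $d(p,q)\leq1$ if and only if $|p^{-1}\cdot q|\leq\alpha$, and the unit sphere is
\[
S:=\{p;\;\|p\|=1\}=\{p;\;|p|=\alpha\}.
\]
We allow $r=0$ in $\delta_r$. Every $p\in\HH^n$ is then the image under $\delta_{\|p\|}$ of a point of $S$.

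\begin{lemma} \label{lemma:cones}
One can cover $\HH^n$ with finitely many sets $\CC_1,\dots,\CC_N$ such that, for any two points $p$ and $q$ of the same set,
\begin{equation} \label{e:cone}
\|q\|\leq\tfrac43\|p\|\quad\Longrightarrow\quad d(p,q)\leq\|p\|.
\end{equation}
\end{lemma}

Any constant in $(1,\sqrt2)$ could replace $4/3$. The lower bound matters in Section~\ref{section:proofmain} and the upper bound in Section~\ref{section:prooflemma}.

\section{Proof of Theorem~\ref{thm:main}} \label{section:proofmain}

We prove BCP with $K=2N$, where $N$ is given by Lemma~\ref{lemma:cones}. Let $A$ and $\mathcal B$ be as in Definition~\ref{def:bcp}. For each $a\in A$, choose a ball $B(a,r(a))\in\mathcal B$. If the radii $r(a)$ are unbounded, one of these balls covers $A$ and we are done. So assume that they are bounded.

For $j=1,2,\dots$, as long as the set $A_j:=A\setminus\bigcup_{i<j}B(p_i,r_i)$ is not empty, pick $p_j\in A_j$ with $r_j:=r(p_j)\geq\frac34\sup_{A_j}r$. Then
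\begin{equation} \label{e:greedy}
d(p_i,p_j)>r_i\quad\text{and}\quad r_j\leq\tfrac43r_i\qquad\text{whenever } i<j.
\end{equation}
The selected balls cover $A$. Indeed, if some $a\in A$ were never covered, the sequence $(p_j)$ would be infinite with $d(p_i,p_j)>r_i\geq\frac34r(a)$ for all $i<j$. This is impossible because $A$ is relatively compact.

It remains to show that no point lies in more than $2N$ selected balls. Since \eqref{e:greedy} is preserved by left translations, we may assume that the point is the origin. If more than $2N$ balls contain it, then three of them, with indices $i<j<k$, have their centers in the same set $\CC_l$. We have $d(p_i,p_j)>r_i\geq\|p_i\|$ and $d(p_j,p_k)>r_j\geq\|p_j\|$, so \eqref{e:cone} forces
\[
\|p_j\|>\tfrac43\|p_i\|\qquad\text{and}\qquad\|p_k\|>\tfrac43\|p_j\|.
\]
By the first inequality, \eqref{e:cone} applies with $p=p_j$ and $q=p_i$. It gives $\|p_j\|\geq d(p_j,p_i)>r_i$. Therefore
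\[
r_k\geq\|p_k\|>\tfrac43\|p_j\|>\tfrac43r_i,
\]
which contradicts \eqref{e:greedy}. \qed

\section{Proof of Lemma~\ref{lemma:cones}} \label{section:prooflemma}

Let $p=(v,z)$ and $q=(w,t)$ be points of $S$, let $0\leq s\leq\frac43$, and set $c:=\omega(v,w)$. By \eqref{e:law},
\[
p^{-1}\cdot\delta_s(q)=\big(sw-v,\;s(st-c)-z\big).
\]
Expanding the squares and using $|v|^2+z^2=\alpha^2$, we get
\begin{equation} \label{e:identity}
|p^{-1}\cdot\delta_s(q)|^2-\alpha^2
=s^2\big(|w|^2-2zt+(st-c)^2\big)-2s\big(\langle v,w\rangle-zc\big).
\end{equation}
Assume that
\begin{equation} \label{e:angle}
\langle v,w\rangle\geq\alpha\,|\omega(v,w)|.
\end{equation}
Then $\langle v,w\rangle-zc\geq0$, because $|z|\leq\alpha$. Since $2s\geq\frac32s^2$, it follows that
\begin{equation} \label{e:estimate}
|p^{-1}\cdot\delta_s(q)|^2-\alpha^2\leq s^2\,G(p,q),
\end{equation}
where
\[
G(p,q):=|w|^2-2zt+\big(\tfrac43|t|+|c|\big)^2-\tfrac32\big(\langle v,w\rangle-zc\big).
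\]
The function $G$ does not depend on $s$ and is continuous on the compact set $S\times S$. On the diagonal we have $c=0$, so
\[
G(p,p)=-\tfrac12|v|^2-\tfrac29z^2\leq-\tfrac29\alpha^2 .
\]
By uniform continuity, there is $\varepsilon>0$ such that $G(p,q)\leq0$ whenever $|p-q|\leq\varepsilon$. Thus, if $p,q\in S$ satisfy \eqref{e:angle} and $|p-q|\leq\varepsilon$, then
\begin{equation} \label{e:orbit}
d(p,\delta_s(q))\leq1\qquad\text{for all } s\in[0,\tfrac43].
\end{equation}

We now define the sets $\CC_l$. For unit vectors $v=w$, condition \eqref{e:angle} reads $1\geq0$. By uniform continuity again, it holds for any two unit vectors that are close enough. It is also preserved when $v$ and $w$ are multiplied by nonnegative numbers. Hence $\R^{2n}$ is a finite union of Euclidean cones with vertex $0$, in each of which every pair of vectors satisfies \eqref{e:angle}. Cover $S$ with finitely many sets $S_1,\dots,S_N\subset S$ of Euclidean diameter at most $\varepsilon$, each of which projects into one of these cones under $(v,z)\mapsto v$. The sets
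\[
\CC_l:=\{\delta_r(p);\; p\in S_l,\ r\geq0\},\qquad l=1,\dots,N,
\]
cover $\HH^n$.

Let $p,q\in\CC_l$ with $\|q\|\leq\frac43\|p\|$. If $p=0$, then $q=0$ and \eqref{e:cone} is clear. Otherwise, after a dilation, we may assume that $\|p\|=1$. Then $p\in S_l$ and $q=\delta_s(q')$ with $q'\in S_l$ and $s=\|q\|\leq\frac43$. So $d(p,q)\leq1$ by \eqref{e:orbit}. \qed

\begin{remark}
In Euclidean space it is enough to cut the unit sphere into small pieces. Here \eqref{e:angle} is needed as well. The points $p=(v,z)$ and $q=(-v,z)$ of $S$ are close when $v\neq0$ is small, and yet \eqref{e:identity} is positive for small $s>0$. This is why the pieces $S_l$ must be narrow in longitude even at the poles.
\end{remark}

\section{Generalization to any Carnot group of step 2} \label{section:step2}

In exponential coordinates, a Carnot group of step 2 is a space $\R^{m_1}\times\R^{m_2}$ with the operations \eqref{e:law}, where $\omega:\R^{m_1}\times\R^{m_1}\to\R^{m_2}$ is bilinear and $\omega(v,v)=0$. These are the only properties of $\omega$ that we have used. We have not used the triangle inequality, and Definition~\ref{def:bcp} makes sense without it if a set is called bounded when it lies in a ball. We thus obtain the following statement, which was proved for the free-nilpotent groups of step 2 in \cite{LR2}.

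\begin{theorem}
On every Carnot group of step 2 and for every $\alpha>0$, the function $d_\alpha$ defined by \eqref{e:dist} has BCP.
\end{theorem}

\begin{proof}
In Section~\ref{section:prooflemma}, read $zt$, $zc$, $z^2$ and $(st-c)^2$ as $\langle z,t\rangle$, $\langle z,c\rangle$, $|z|^2$ and $|st-c|^2$. Nothing else changes in Sections~\ref{section:preliminaries} to~\ref{section:prooflemma}.
\end{proof}

The restriction on the step cannot be removed: in Carnot groups of step at least 3, homogeneous distances whose unit ball is a Euclidean ball do not have BCP, see \cite{LR3}.

\end{document}
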